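\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Minimal Surfaces with Arbitrary Isotopy Type]{Minimal Surfaces with Arbitrary Isotopy Type in $\BHH$ and $\BH^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every open surface, orientable or not, embeds in $\BHH$ and in $\BH^3$ as a complete minimal surface. In fact, every embedding of an open surface in either space is isotopic to a complete, stable, minimal embedding.
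\end{abstract}

\maketitle

\section{Introduction}

Complete embedded minimal surfaces in $\BR^3$ obey strong topological restrictions. Those of finite topology are proper \cite{CM}. The proper ones are orientable, and are determined up to ambient isotopy by their genus and the arrangement of their ends \cite{FM}. Negative curvature leaves more room. Confirming conjectures of Ros, Mart\'in and White \cite{MW} realized every open orientable surface as a properly embedded area minimizing surface in $\BH^3$, and Coskunuzer \cite{Co1} did the same in $\BHH$.

The question which motivates \cite{Co1} is broader: \emph{which surfaces occur as complete embedded minimal surfaces in $\BHH$?} A properly embedded surface separates the space, so a nonorientable example would have to be nonproper. Nonproper minimal planes were found in \cite{Co2, RT, CMT}, and nonproper examples of every orientable type in $\BH^3$ in \cite{Co3}. To our knowledge, no nonorientable example was known in either space. We answer the question completely.

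\begin{thm}\label{main1}
Let $Y$ be $\BHH$ or $\BH^3$. A connected surface without boundary, orientable or not, embeds in $Y$ as a complete minimal surface if and only if it is noncompact.
\end{thm}

The way in which the surface is knotted and twisted can be prescribed as well.

\begin{thm}\label{main2}
Let $Y$ be $\BHH$ or $\BH^3$. Every embedding of an open surface in $Y$ is isotopic to a complete minimal embedding. The latter can be chosen to be stable, to have bounded second fundamental form, and to be a homeomorphism onto its image.
\end{thm}

For instance, both spaces contain complete embedded minimal M\"obius bands and annuli whose core is any given knot, with any given number of half twists. By \cite{CM}, there is no such M\"obius band or knotted annulus in $\BR^3$. Our surfaces are in general not proper, and cannot be (Section \ref{secremarks}). So these theorems do not contain those of \cite{MW, Co1}.

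Here is the method. We present the given surface as a stack of horizontal disks joined by vertical bands. We then enlarge each disk to a complete totally geodesic plane, and push each band out to a bridge near infinity. A bridge now crosses the planes lying between its two feet. We open a hole in each of these planes by attaching to it a further bridge, nested in the first, which leads to a new plane. The new planes cause new crossings, and we repeat forever. In the limit all crossings have disappeared. Only trees of disks were added, so the isotopy class is unchanged. The result is embedded and almost minimal, but its sheets come arbitrarily close to each other, far closer than the size of the correction which makes it minimal. The analytic point is that strict stability prevents the correction from changing the order of the sheets.

Bridges at infinity come from \cite{MW, Co1}. Correcting an approximate solution by a fixed point argument is a standard technique; see \cite{Sm} for bridges and \cite{MMR} for $\BHH$. The presentation by disks and bands is a variant of arc presentations of links \cite{Cr} and of braided surfaces \cite{Ru}.

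Section \ref{secprem} fixes the conventions. Section \ref{secperturb} shows that the correction preserves embeddedness, and Section \ref{secbridge} applies this to nested bridges. The main theorems are proved in Section \ref{secmain}, and Section \ref{secremarks} has some remarks. The bridges in $\BHH$ are explicit. Those in $\BH^3$ are built in the appendix.

\section{Preliminaries}\label{secprem}

Surfaces are smooth and connected. An \emph{open} surface is noncompact and has no boundary. An \emph{embedding} is an injective immersion, and an \emph{isotopy} is a smooth map $S\times[0,1]\to Y$ which is an embedding at each time. On a compact subsurface an isotopy extends to an ambient isotopy, so it preserves the knotting, linking and twisting of all curves on $S$.

\begin{rmk}\label{concat}
Suppose that $f_n$ is isotopic to $f_{n+1}$ for all $n\geq1$, and that each compact subset of $S$ is stationary under all but finitely many of these isotopies. Running the $n$-th isotopy during $[1-\frac1n,1-\frac1{n+1}]$ shows that $\lim f_n$ is an embedding isotopic to $f_1$.
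\end{rmk}

We use two standard facts of surface topology.

\begin{lem}\label{topology}
Let $S$ be an open surface.
\begin{enumerate}
\item $S$ is exhausted by compact subsurfaces $S_n\subset \operatorname{int}S_{n+1}$ such that $S_1$ is a disk, and $S_{n+1}$ is a regular neighborhood of $S_n$, or of $S_n$ with one arc attached at its endpoints.
\item If $R\subset S$ is a compact subsurface and $\pi_1(R)\to\pi_1(S)$ is an isomorphism, then $S\setminus\operatorname{int}R\cong\partial R\times[0,\infty)$.
\end{enumerate}
\end{lem}

For an immersed surface with local unit normal $N$, let $A$ be the second fundamental form and $H$ its trace. The Jacobi operator
$$L=\Delta+|A|^2+\operatorname{Ric}(N,N)$$
does not depend on the sign of $N$. We call a minimal surface \emph{stable} if it carries a positive function $w$ with $Lw\leq0$. The second variation of area is then nonnegative on the surface and on all its covers, whether they are one-sided or two-sided.

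We treat the two spaces together. Let $(r,\theta)$ be polar coordinates about a point $o\in\BH^2$. Then $Y$ is the manifold $\{(x,t): x\in\BH^2,\ t\in\BR\}$ with the metric
$$dr^2+\sinh^2r\,d\theta^2+\lambda^2dt^2,$$
where $\lambda=1$ for $\BHH$ and $\lambda=\cosh r$ for $\BH^3$. The \emph{slices} $\{t=\text{const}\}$ are totally geodesic. Translations and reflections in $t$ and in $\theta$ are isometries. We call $\{o\}\times\BR$ the \emph{axis}, and identify its points with their heights. A \emph{page} is a half-plane $\{\theta=\text{const}\}\subset Y$. A \emph{sector} is a set $\{\theta_1\leq\theta\leq\theta_2\}\subset\BH^2$ with $0<\theta_2-\theta_1<\pi$. Sectors which meet only at $o$ are called disjoint.

\section{Almost Minimal Embeddings}\label{secperturb}

The next theorem assumes no lower bound for the distance between different sheets, except at a single point.

\begin{thm}\label{perturb}
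For each $\Lambda\geq1$ there is $\e>0$ with the following property. Let $X_0:M\to Y$ be a complete embedding of a surface, and let $W:M\to(0,\Lambda]$ be smooth. Assume:
\begin{enumerate}
\item[(a)] $|\nabla^kA|\leq\Lambda$ and $|\nabla^kW|\leq\Lambda W$ for $k\leq5$, and $W(p)\leq\Lambda W(q)$ whenever $X_0(p)$ and $X_0(q)$ are at distance at most $1$;
\item[(b)] $LW\leq-W/\Lambda$;
\item[(c)] $|H|+|\nabla H|\leq\e W$;
\item[(d)] for some $p_0\in M$, the unit ball about $X_0(p_0)$ meets $X_0(M)$ in a single totally geodesic disk.
\end{enumerate}
Then $X_0$ is isotopic to a complete, stable, minimal embedding $X$ with bounded second fundamental form, which is a homeomorphism onto its image.
\end{thm}

\noindent\emph{Outline of the proof:} In Step 1 we choose one family of curves transverse to all the sheets. In Step 2 we move the sheets along these curves to make them minimal. Step 3 shows that the gap between two nearby sheets stays nonnegative, and Step 4 that it stays positive.

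\begin{proof}
All constants depend only on $\Lambda$.

\medskip\noindent\textbf{Step 1:} \emph{Common transversals.}

By (a), small intrinsic disks are almost flat graphs. If two points had very close images and tangent planes at a definite angle, the disks about them would cross, contrary to injectivity. So there is $r_1>0$ such that the normal lines at points of $X_0(M)$ within distance $r_1$ differ by an angle less than $1/100$, after parallel transport. Average the orthogonal projections onto these lines with a partition of unity at scale $r_1/10$, and take the dominant eigenline. This gives a smooth line field with uniformly bounded derivatives on a uniform neighborhood of $X_0(M)$. Along $M$ it makes an angle less than $\pi/4$ with the normal.

Let $\wh M$ be the double cover of $M$, possibly disconnected, whose points are the unit vectors $V$ spanning the line field along $M$. Let $\iota$ be its deck involution, and choose $N$ on $\wh M$ with $\langle V,N\rangle>0$. For $p\in\wh M$, let $s\mapsto F(p,s)$ be the unit speed integral curve with initial velocity $V$. Thus $F(\iota p,s)=F(p,-s)$.

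Let $D_p\subset D_p'$ be the intrinsic disks about $p$ of radii $r_0$ and $2r_0$. For suitable $\delta_0,r_0>0$, the map $F$ is a chart on $D_p'\times(-2\delta_0,2\delta_0)$. Moreover, any sheet of $X_0$ through a point $F(p,s)$ with $|s|<\delta_0$ is, in this chart, the graph of a function on $D_p'$ with bounded $C^4$ norm.

Let $\h(u)$ be the mean curvature of $p\mapsto F(p,u(p))$, with the sign for which
$$D\h(0)\phi=L(\langle V,N\rangle\phi)+\langle V,\nabla H\rangle\phi .$$
Put $\omega=W/\langle V,N\rangle$. By (a), (b) and (c), for small $\e$ there are $c,\delta_1>0$ such that
\begin{equation}\label{super}
D\h(u)\,\omega\leq-c\,\omega\quad\text{on }D_p,\qquad\text{whenever }\|u\|_{C^2(D_p)}\leq\delta_1 .
\end{equation}
Let $\A$ be any average of such operators $D\h(u)$. It is uniformly elliptic with bounded coefficients. For a small fixed $\beta>0$, the function $\omega\cdot\big(1-\beta(r_0^2-\operatorname{dist}(p,\cdot)^2)\big)$ is still a positive strict supersolution of $\A$. With $\vartheta=1-\beta r_0^2<1$, the maximum principle gives
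\begin{equation}\label{contract}
\A\phi=0\ \text{ on }D_p\quad\Longrightarrow\quad \frac{\phi(p)}{\omega(p)}\leq\vartheta\,\sup_{D_p}\frac{\phi^+}{\omega}.
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{The minimal immersion.}

On $\wh M$ use the norms $\|u\|_k=\sup_p\omega(p)^{-1}\|u\|_{C^{k,1/2}(D_p)}$. Given $f$ with $\|f\|_0<\infty$, solve $D\h(0)\phi=f$ with zero boundary values on an exhaustion of $\wh M$. By \eqref{super}, these problems are solvable and $|\phi|\leq C\|f\|_0\,\omega$. By the Schauder estimates \cite{GT}, a subsequence converges to a solution on $\wh M$ with $\|\phi\|_2\leq C\|f\|_0$. By \eqref{contract}, it is the only solution of finite norm.

Since $\omega$ is bounded, the remainder $Q(u)=\h(u)-\h(0)-D\h(0)u$ satisfies
$$\|Q(u)-Q(u')\|_0\leq C(\|u\|_2+\|u'\|_2)\,\|u-u'\|_2$$
for small $u,u'$. Also $\|\h(0)\|_0\leq C\e$. For small $\e$, the contraction principle gives a unique small solution of $\h(u)=0$, and $\|u\|_2\leq C\e$. By uniqueness $u\circ\iota=-u$.

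Hence $X_\tau(p)=F(p,\tau u(p))$, $0\leq\tau\leq1$, descends to a smooth family of immersions of $M$. The immersion $X=X_1$ is minimal and complete, with bounded second fundamental form. It is stable, because \eqref{super} says that the normal component of $\omega\,\partial_sF$ is a positive supersolution of its Jacobi operator. This function is invariant under $\iota$.

\medskip\noindent\textbf{Step 3:} \emph{The sheets do not cross.}

Let $0<\delta<\min(\delta_0,r_0,1)$, to be fixed below. Call $(p,q)\in\wh M\times\wh M$ a \emph{close pair} if $F(q,\cdot)=F(p,s+\cdot)$ for some $s\in(0,\delta)$. Its \emph{gap} is
$$d=s+u(q)-u(p).$$
This is the signed distance from $X(p)$ to $X(q)$ along their common transversal. We claim that $d\geq0$.

The sheet of $X_0$ through $q$ is the graph of a function $\sigma$ on $D_p'$, with $\sigma(p)=s$. Write $q(p')$ for its point over $p'$. If $\sigma(p')=0$, then $q(p')=p'$ by injectivity of $X_0$, so $\sigma$ vanishes near $p'$. The zero set of $\sigma$ is thus open and closed, and so $\sigma>0$.

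Since $|\h(\sigma)-\h(0)|\leq2\Lambda\e$, the function $\sigma$ solves a uniformly elliptic linear equation with bounded coefficients and right side $O(\e)$. The Harnack inequality gives $\sigma\leq C(\delta+\e)$ on $D_p$. Interpolating with the $C^4$ bound, we can fix $\delta$ so that $\|\sigma\|_{C^2(D_p)}\leq\delta_1/2$ whenever $\e\leq\delta$.

Now take $\e$ so small that $|u|<\delta/4$, and that $u$ and $\sigma+u\circ q$ have norm at most $\delta_1$ in $C^2(D_p)$. Both of these functions solve $\h=0$. Their difference $d$ therefore satisfies $\A d=0$ on $D_p$, for an operator $\A$ as in Step 1. At each $p'\in D_p$, either $(p',q(p'))$ is a close pair with gap $d(p')$, or else $\sigma(p')\geq\delta$ and $d(p')\geq\delta/2$.

Let $m$ be the supremum of $\max(-d,0)/\omega(p)$ over all close pairs. It is finite, since $-d\leq|u(p)|+|u(q)|\leq C\omega(p)$ by the last part of (a). Applying \eqref{contract} to $-d$ gives $m\leq\vartheta m$. So $m=0$.

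\medskip\noindent\textbf{Step 4:} \emph{The sheets do not touch.}

Given a close pair $(p,q)$, join $p$ to a lift of $p_0$ by a shortest path, and continue $q$ along the path as long as $s<\delta$. By (d), no close pair lies over $p_0$. So $s$ reaches $\delta$ somewhere on the path, and there $d\geq\delta/2$. The Harnack inequality for the nonnegative solution $d$, along a chain of disks, gives
\begin{equation}\label{gap}
d(p,q)\geq c\,e^{-C\operatorname{dist}_M(p,p_0)}>0 .
\end{equation}

Suppose that $X_\tau$ takes the same value at two distinct points. Then suitable lifts of them form a close pair with
$$0=s+\tau(u(q)-u(p))=(1-\tau)s+\tau d,$$
which is impossible. So $X_\tau$ is an isotopy.

Finally, suppose that $X(q_n)\to X(p)$. In the chart at $p$ we can write $X(q_n)=F(p_n,u(p_n)+s_n)$ with $p_n\to p$ and $s_n\to0$. If $q_n\neq p_n$ in $M$, then for large $n$ suitable lifts $(p_n,q_n)$ form a close pair with gap $|s_n|$. By \eqref{gap} this happens only finitely often. So $q_n\to p$, and $X$ is a homeomorphism onto its image.
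\end{proof}

\section{Nested Bridges at Infinity}\label{secbridge}

Let $T\geq100$ be a constant, to be fixed in the proof of Theorem \ref{bridge}. The three intervals
$$I_0=(0,T),\qquad I_1=(2T,3T),\qquad I_2=(4T,5T)$$
are called \emph{levels}. Put $v_0=5T/2$ and $I^*=(I_0\cup I_1\cup I_2)\setminus[v_0-1,v_0+1]$.

\begin{defn}
A \emph{diagram} $\D$ consists of:
\begin{itemize}
\item a countable set of \emph{vertices}, containing $v_0$ and otherwise contained in $I^*$;
\item a nonempty finite or infinite sequence of disjoint sectors $Z_1,Z_2,\dots$;
\item for each $i$, a set $\E_i$ of \emph{edges}. An edge is an interval $[a,b]$ whose endpoints are vertices in different levels. Two edges in $\E_i$ are disjoint, or one lies in the interior of the other.
\end{itemize}
We require the graph with these vertices and with edge set $\bigsqcup_i\E_i$ to be connected. The diagram is \emph{full} if, for each $i$, every vertex which lies in an edge of $\E_i$ is an endpoint of an edge of $\E_i$.
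\end{defn}

\begin{defn}
A \emph{profile} for a sector $Z$ is a closed hyperbolic half-plane $E\subset Z\cap\{r>1\}$ together with a continuous function $g:\BH^2\to[0,\infty]$, smooth where finite, such that:
\begin{itemize}
\item $E$ and $g$ are symmetric about the bisector of $Z$;
\item $g=0$ on the $2$-neighborhood of $\BH^2\setminus E$;
\item each $c\in[T/4,3T]$ is a regular value of $g$, and $\{g=c\}$ is a properly embedded line.
\end{itemize}
\end{defn}

Fix a smooth, even, convex function $\kappa$ with $\kappa(y)=|y|$ for $|y|\geq1$ and $\kappa'(y)>0$ for $y>0$. For an edge $e=[a,b]$, put
$$\mu_e(t)=\tfrac12\big(b-a-\kappa(2t-a-b)\big).$$
This is $\min(t-a,b-t)$, smoothed near the midpoint. Its maximum $c_e$ lies in $[T/4,3T]$. Since $|\kappa'|\leq1$,
\begin{equation}\label{nested}
e'\subset\operatorname{int}e\quad\Longrightarrow\quad\mu_{e'}<\mu_e .
\end{equation}

Suppose that each $Z_i$ has a profile $(E_i,g_i)$. The \emph{bridge} of $e=[a,b]\in\E_i$ is
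$$B_e=\{(x,t): x\in E_i,\ g_i(x)=\mu_e(t)\}.$$
It consists of two graphs over $E_i\cap\{g_i\leq c_e\}$, joined along the line $\{g_i=c_e\}$. So it is a smooth strip in $\{a\leq t\leq b\}$, which agrees with the slices $t=a$ and $t=b$ near its two boundary lines.

For a vertex $v$, let $P_v$ be the slice $t=v$ with $\operatorname{int}E_i$ removed for each $i$ such that $v$ is an endpoint of an edge in $\E_i$. The $E_i$ form a locally finite family, since they are disjoint half-planes. Gluing the pieces $P_v$ and $B_e$ along their boundary lines gives an open surface $M(\D)$ with an immersion $X_0$ into $Y$. The pieces are contractible, so $M(\D)$ is homotopy equivalent to the graph of $\D$. Every intrinsic unit disk is either horizontal or contained in one bridge. In particular $X_0$ is complete.

\begin{thm}[Nested Bridges]\label{bridge}
One can choose $T$, and a profile for each pair $(Z,i)$ of a sector and an index, so that the following holds. For every full diagram $\D$, the map $X_0:M(\D)\to Y$ is an embedding satisfying the hypotheses of Theorem \ref{perturb}.
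\end{thm}

\begin{proof}
\textbf{Step 1:} \emph{$X_0$ is an embedding, and (d) holds.}

Outside the sets $E_i\times\BR$, the sheets lie in distinct slices. Over $E_i$ we have the bridges $B_e$ with $e\in\E_i$, and the slices at those vertices which are not endpoints of edges in $\E_i$. By fullness, these vertices lie in no edge of $\E_i$, so their slices miss the bridges. Bridges of disjoint edges lie in disjoint slabs, and bridges of nested edges are disjoint by \eqref{nested}. Condition (d) holds at $(o,v_0)$ by the definition of $I^*$.

It remains to find $\Lambda$ such that (a), (b) and (c) can be achieved for every $\e>0$.

\medskip\noindent\textbf{Step 2:} \emph{The estimates in $\BHH$.}

Let $\rho$ be the signed distance from a geodesic of $\BH^2$. Let $G(\rho)=\log\coth(\rho/2)$ for $\rho>0$, and $G=\infty$ for $\rho\leq0$. The graph $t=G(\rho)$ is a well-known minimal surface \cite{ST}. It is also given by $\rho=G(t)$, and it converges exponentially to the slice $t=0$ at one end and to the vertical plane $\rho=0$ at the other.

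Put $w=(\cosh\rho)^{-1/2}$ and $y=\cosh^{-2}\rho$. Along the generating curve of this graph, parametrized by arclength, we have $\rho'=\tanh\rho$ and $t'=-1/\cosh\rho$. Hence $|A|^2=2y(1-y)$, $\operatorname{Ric}(N,N)=-y$, and
$$\Delta w=\frac{(w'\cosh\rho)'}{\cosh\rho}=-\tfrac14(1+3y)(1-y)\,w .$$
It follows that
$$Lw=-\tfrac14(1-2y+5y^2)\,w\leq-\tfrac15w .$$
On a slice $Lw=-\frac14(1+y)w$, and on the vertical plane $\rho=0$ we have $Lw=-w$.

Given $(Z_i,i)$, take any symmetric half-plane $E_i\subset Z_i\cap\{r>1\}$. Let $\rho_i$ be the signed distance, positive at $o$, from a geodesic perpendicular to the bisector. Choose this geodesic so far out that $\{\rho_i\leq2T+i\}\subset E_i$. Put
$$g_i=\chi(\rho_i-T)\,G(\rho_i),\qquad w_i=(\cosh\rho_i)^{-1/2},\qquad W=\sum_iw_i .$$
Here $\chi$ is a fixed nonincreasing cutoff function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

Outside $E_j$ we have $w_j\leq2e^{-T-j/2}$, and everywhere $|\nabla^kw_j|\leq C_kw_j$. So the sum converges, $W\leq2$, and $\log W$ has bounded derivatives on $Y$.

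A bridge over $E_i$ coincides with slices and with copies of the graph of $G$, except in two regions. Where $T\leq\rho_i\leq T+1$, it differs from a slice by $O(e^{-T})$ in each $C^k$ norm, while $W\geq ce^{-T/2}$. Where $|2t-a-b|\leq1$, it is given by $\rho_i=G(\mu_e(t))$ and differs from a vertical plane by $O(e^{-T/4})$, while $W\geq c$. So (a) holds with a constant independent of $T$, and
$$|H|+|\nabla H|\leq Ce^{-T/4}W .$$

On the horizontal parts of $M(\D)$ we have $Lw_j\leq-w_j/4$ for all $j$. On the part $\rho_i\leq T+1$ of a bridge over $E_i$,
$$Lw_i\leq\big(-\tfrac15+Ce^{-T/4}\big)w_i,\qquad\sum_{j\neq i}\big(w_j+|Lw_j|\big)\leq Ce^{-T}\leq C'e^{-T/2}w_i .$$
Thus $LW\leq-W/6$ for large $T$. This fixes $\Lambda$, hence $\e$, and we then take $T$ large enough for (c).

\medskip\noindent\textbf{Step 3:} \emph{The estimates in $\BH^3$.}

Call a complete minimal surface in $\BH^3$ a \emph{model} if $f=|A|^2\leq2$ on it. By elliptic regularity, all derivatives of $A$ are bounded uniformly over all models. Since $2-f\geq0$ has bounded Hessian, $|\nabla f|^2\leq C(2-f)$. The Hopf differential is holomorphic, so $\Delta\log f=4K=-4-2f$ where $f>0$. That is,
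$$\Delta f=\frac{|\nabla f|^2}{f}-(4+2f)f .$$
Hence there is $\eta_0>0$ such that $\Delta f\leq-8$ wherever $f\geq2-\eta_0$.

Now $L=\Delta+f-2$. For $W=1+\beta|A|^2$ we get $LW\leq-8\beta$ where $f\geq2-\eta_0$, and $LW\leq C\beta-\eta_0$ elsewhere. So for a small fixed $\beta>0$, we have $LW\leq-cW$ on every model.

Take $T=100$. By Lemma \ref{profile} in the appendix, for any $\eta>0$ the profiles can be chosen so that each unit disk of $M(\D)$ is $\eta$-close in $C^{10}$ to a disk in a model. Use $W=1+\beta|A|^2$ on $M(\D)$. For small $\eta$, (a) and (b) hold with a fixed $\Lambda$, and (c) holds with $\e$ as small as we like.
\end{proof}

From now on, $T$ and the profiles are fixed in this way.

\section{Minimal Surfaces of Arbitrary Isotopy Type}\label{secmain}

\subsection{Filling a Diagram}

\begin{lem}\label{fill}
A diagram in which each $\E_i$ is finite is contained in a full diagram with the same sectors, whose graph is obtained by attaching trees to the original graph.
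\end{lem}

\begin{pf*}{}
\end{pf*}\begin{proof}
Suppose that a vertex $z$ lies in an edge of $\E_i$, but is not an endpoint of one. Let $[a,b]$ be the smallest edge of $\E_i$ containing $z$. At least one of $a,b$ is not in the level of $z$. Say it is $b$; the other case is symmetric. Choose a point $z'\in I^*$ which is not yet a vertex, lies in the level of $b$, lies in $(z,b)$, and exceeds every endpoint of an edge of $\E_i$ below $b$. This is possible because $\E_i$ is finite, $I^*$ is open, and the vertices are countable.

Add the vertex $z'$, and add $[z,z']$ to $\E_i$. An old edge containing $z$ contains $[a,b]$. Any other old edge is disjoint from $[a,b]$, or lies in $(a,z)$ or in $(z,z')$. So we still have a diagram, and its graph has gained one leaf.

Go through the pairs $(z,i)$ in a sequence in which each pair occurs infinitely often, including the pairs whose vertex is created along the way. Perform the move whenever it applies. Each $\E_i$ is finite at each stage, and the union of all the stages is full.
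\end{proof}

This already gives the simplest new example. Take a triangle with one vertex in each level and with its edges in three different sectors, and fill it. The surface $M(\D)$ has fundamental group $\mathbb Z$. Crossing a bridge turns the upward normal into the downward normal, so the triangle is a one-sided loop. Hence $M(\D)$ is a M\"obius band, and Theorems \ref{perturb} and \ref{bridge} embed it in $Y$ as a complete minimal surface.

\subsection{The Diagram of an Embedding}

Call a diagram \emph{simple} if each $\E_i$ has at most one edge. The \emph{band} of $e\in\E_i$ is the set of $(x,t)$ with $x\in\operatorname{int}Z_i$ and $g_i(x)=\mu_e(t)$. By symmetry, it meets the middle page of $Z_i$ orthogonally along one arc, its \emph{core}, which joins the endpoints of $e$ on the axis.

For a finite simple diagram $\D$, let $C(\D)$ be the union of the bands and the disks $\{r<1\}\times\{v\}$ at the vertices. It is an embedded surface, and it is an open subset of $M(\D')$ for every diagram $\D'\supset\D$. A \emph{ribbon} of $\D$ is a compact subsurface of $C(\D)$ made of smaller round disks about the vertices and narrower bands along the cores, with the corners rounded. It is a regular neighborhood of the graph $\Gamma(\D)$ formed by the vertices and the cores.

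\begin{lem}\label{present}
Let $f:S\to Y$ be an embedding of an open surface, and let $S_n$ be as in Lemma \ref{topology}. There are finite simple diagrams $\D_1\subset\D_2\subset\cdots$, and an embedding $f'$ isotopic to $f$, such that $f'(S_n)$ is a ribbon of $\D_n$ for every $n$.
\end{lem}

\begin{proof}
Let $\D_1$ consist of $v_0$, one sector, and no edges. An ambient isotopy takes the disk $f(S_1)$ to a ribbon of $\D_1$. Suppose that $f(S_n)=R_n$ is a ribbon of $\D_n$. By Remark \ref{concat}, it suffices to find an ambient isotopy, stationary on $R_n$, which takes $f(S_{n+1})$ to a ribbon of a finite simple diagram $\D_{n+1}\supset\D_n$. If $S_{n+1}$ is a regular neighborhood of $S_n$, take $\D_{n+1}=\D_n$ and use the uniqueness of collars.

Otherwise $f(S_{n+1})$ is a regular neighborhood of $R_n\cup\alpha$ for an arc $\alpha$. Slide the endpoints of $\alpha$ along $\partial R_n$ to the rims of the round disks, in two different directions outside the sectors of $\D_n$. Prolong $\alpha$ radially to the centers of these disks. By the uniqueness of regular neighborhoods, we may treat $R_n$ as an arbitrarily thin neighborhood of $\Gamma=\Gamma(\D_n)$. So it is enough to isotope $\alpha$, with a narrow band along it, in the complement of $\Gamma$ and with its ends fixed.

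\medskip\noindent\textbf{Step 1:} \emph{$\alpha$ is isotopic to a chain of arcs which have their endpoints on the axis and lie in distinct pages outside the old sectors.}

By general position, the interior of $\alpha$ misses the axis and crosses the middle page $\Pi$ of each old sector transversally. The graph $\Gamma$ has at most one edge in $\Pi$, and this edge has both ends on the axis. So the crossing points can be joined to new points of the axis by disjoint paths in $\Pi\setminus\Gamma$. Push $\alpha$ along these paths.

Now $\alpha$ is a chain of arcs with endpoints on the axis, each lying in an open wedge between consecutive old middle pages. These wedges miss $\Gamma$. Compressing in $\theta$, we may assume that the arcs also avoid the old sectors, and that they reach the axis radially in distinct directions.

In each wedge we use the usual construction of an arc presentation \cite{Cr}. Project along $r$ to the $(\theta,t)$-strip. Deform the projection into vertical segments at distinct angles and horizontal segments at distinct new heights, each arc beginning and ending with a vertical segment. Turn each crossing so that the vertical strand is the one with the larger $r$. Then push the horizontal segments to the axis. Each vertical segment, with the radial segments at its ends, becomes an arc in a page.

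Finally, slide the new points on the axis into $I^*$ without changing the order of the points on the axis. This is possible because $I^*$ is open and meets every component of the complement of the old vertices in $\BR$.

\medskip\noindent\textbf{Step 2:} \emph{Adjusting the levels and the twisting.}

A chain of arcs in pages carries a \emph{flat band}: rotate each arc slightly about the axis, and join consecutive arcs by small horizontal disks. The band of $f(S)$ along $\alpha$ agrees with the flat band at its ends. So the two differ by an integer number of half twists.

Consider an arc of the chain from $a$ to $b$, and any new point $c$ on the axis. Cut the arc at its midpoint, and turn one half into a nearby page. Join both loose ends to $c$ by copies of one path which misses the old arc. This replaces the arc by two arcs, from $a$ to $c$ and from $c$ to $b$. Retracting the finger from $c$ shows that the isotopy class of $\alpha$ is unchanged.

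After the retraction, the new flat band differs from the old one only in a small ball. There it bends through a right angle, makes a planar U-turn, and bends back to its original direction. This is one half twist: tilt the U-turn into a ramp, and the cross segments of the band rotate through $\pi$ as they advance. Using a nearby page on the other side gives the mirror image, and so the opposite half twist.

Since there are three levels, we can always take $c\in I^*$ in a level containing neither $a$ nor $b$. Then each new arc joins two different levels. Apply the move first to every arc whose endpoints are in the same level. Then repeat it, with the appropriate sign, until the flat band has the same twisting as the band of $f(S)$.

\medskip\noindent\textbf{Step 3:} \emph{The new diagram.}

Choose disjoint thin sectors centered on the new pages and disjoint from the old sectors. Add these sectors, the new vertices, and one edge for each new arc, to obtain $\D_{n+1}$. Each new arc is isotopic within its page to the core of the corresponding band. The flat band then becomes a neighborhood of these cores in $C(\D_{n+1})$. Thickening it gives the required isotopy of $f(S_{n+1})$.
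\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $f:S\to Y$ be an embedding of an open surface, and take $f'$ and $\D_n$ from Lemma \ref{present}. By Lemma \ref{fill}, the simple diagram $\D=\bigcup\D_n$ lies in a full diagram $\overline\D$ obtained by attaching trees. Let $M=M(\overline\D)$. Then $f'=X_0\circ j$ for an embedding $j:S\to M$ which takes each $S_n$ to a ribbon of $\D_n$.

We claim that $j$ is isotopic, through embeddings in $M$, to a diffeomorphism. Let $K\subset M$ be compact. It meets finitely many pieces $P_v$ and $B_e$. So for all large $n$, the corresponding vertices and edges lie in a finite subgraph of $\overline\D$ obtained from $\D_n$ by attaching trees. Let $M'$ be the interior of the union of the pieces belonging to this subgraph. Then $K\subset M'$, and $j(S_n)\subset M'$ induces an isomorphism of fundamental groups. By Lemma \ref{topology}(2), $M'\setminus j(S_n)$ is a union of open collars. So a compactly supported isotopy of $M$, stationary on $j(S_n)$, stretches $j(S)$ over $K$.

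This property of $j$ is unchanged if we compose $j$ with a diffeomorphism of $M$. Apply it successively to an exhaustion $K_1\subset K_2\subset\cdots$ of $M$. At the $m$-th stage take $n\geq m$ so large that the current image of $S_n$ contains $K_{m-1}$. By Remark \ref{concat}, $j$ is isotopic to a surjective embedding $\varphi:S\to M$. This proves the claim.

Thus $f$ is isotopic to $X_0\circ\varphi$. By Theorems \ref{bridge} and \ref{perturb}, this is isotopic to an embedding $X\circ\varphi$ with all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The squared distance from a point is strictly convex on $Y$, so $Y$ contains no closed minimal surface. Conversely, every open surface has an embedding in $Y$. Indeed, a compact surface with boundary does not separate $Y$, so an embedding of $S_n$ extends to $S_{n+1}$ by attaching a band with the appropriate twisting. Now apply Theorem \ref{main2}.
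\end{proof}

\section{Final Remarks}\label{secremarks}

\subsection{Properness}
Properness cannot be added to Theorem \ref{main1}, since a properly embedded surface in $Y$ is two-sided. It cannot be added to Theorem \ref{main2} even for annuli. A properly embedded annulus meets a large transverse sphere in a curve parallel to its core, so its core is unknotted.

The first obstruction is visible in the diagrams. In a finite full diagram, each edge has an even number of vertices in its interior. Coloring the vertices alternately in order of height then shows that every cycle has even length. So the infinite process in Lemma \ref{fill} is unavoidable for one-sided surfaces. Our method does not address the following problem.

\medskip\noindent\textbf{Question:} \emph{Which ambient isotopy classes of properly embedded surfaces in $Y$ contain a minimal surface?}

\subsection{$H$-surfaces}
A surface with nonzero constant mean curvature is two-sided, so Theorem \ref{main1} has no analogue for $H\neq0$. It is natural to ask whether Theorem \ref{main2} holds for orientable surfaces, for every value of the mean curvature below that of horocylinders in $\BHH$, or of horospheres in $\BH^3$. Step 3 in the proof of Theorem \ref{perturb} uses that nearby sheets satisfy the same equation. For $H\neq0$, this requires their mean curvature vectors to point the same way.

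\section{Appendix: Bridges in $\BH^3$}

We use the following standard facts about \emph{minimizing regions}, that is, open sets $U\subset\BH^3$ which minimize perimeter on compact sets \cite{An, HL, Si}. We say that $U$ \emph{spans} a domain $\Omega\subset S^2_\infty$ if each point of $\Omega$ has a neighborhood whose part in $\BH^3$ lies in $U$, and each ideal point outside $\overline\Omega$ has a neighborhood missing $U$.
\begin{enumerate}
\item[(F1)] Every smooth Jordan domain is spanned by a minimizing region.
\item[(F2)] $\partial U$ is a smooth properly embedded minimal surface, possibly disconnected. Each component lies in the convex hull of its ideal boundary.
\item[(F3)] Every sequence of minimizing regions subconverges to a minimizing region, and the boundaries converge smoothly with multiplicity one.
\item[(F4)] If $U,U'$ span $\Omega,\Omega'$ and $\overline\Omega\subset\Omega'$, then $\overline U\subset U'$.
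\end{enumerate}

The sphere at infinity, minus the ends of the axis, is conformally the flat cylinder with coordinates $(\theta,t)$. In the upper half-space model, $(\theta,t)$ is the point $e^{t+i\theta}$. We build a boundary curve with a tall spike whose sides steepen very slowly.

For each $n$, choose a smooth nonincreasing $\psi_n:(0,\pi]\to[0,\pi/2)$ such that $|\theta\psi_n'(\theta)|\leq1/n$, $\psi_n=0$ for $\theta\geq1/n$, and $\psi_n=\pi/2-\theta$ near $0$. Put
$$\phi_n(\theta)=\int_{|\theta|}^{\pi}\tan\psi_n .$$
This tends to $\infty$ as $\theta\to0$. Where it exceeds $4T$, modify it to be smooth, even and nonincreasing in $|\theta|$, with values in $[4T,5T]$. Below height $4T$,
\begin{equation}\label{steep}
\tan\psi_n(|\theta|)\geq n\,\phi_n(\theta).
\end{equation}

Let $U_n$ span $\{t<\phi_n(\theta)\}$, and let $\Sigma_n=\partial U_n$. By (F4), $U_n$ is unique and the translates of $\Sigma_n$ in $t$ are disjoint. So the Jacobi field $\langle\partial_t,N\rangle$ has a sign, and therefore has no zeros. Thus $\Sigma_n$ is the graph $t=G_n(x)$ of a smooth nonnegative function on $\BH^2$. It is even in $\theta$ and takes the ideal boundary values $\phi_n$ continuously.

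\begin{lem}\label{blowup}
Let $z_n\in\Sigma_n$ with $t(z_n)\leq3T$. After moving $z_n$ to a fixed point by isometries, a subsequence of $\Sigma_n$ converges smoothly to a minimal surface $\Sigma$ with $|A|^2\leq2$. Moreover:
\begin{enumerate}
\item if $t(z_n)\geq T/4$, then $r(z_n)\to\infty$, and $\Sigma$ is invariant under the flow of the limit of $\partial_t/\lambda(z_n)$;
\item if the $z_n$ project outside a fixed half-plane whose ideal arc has $\theta=0$ in its interior, then $\Sigma$ is also the limit of the slice $t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F3), we may assume that $U_n\to U$, with $\Sigma=\partial U\neq\emptyset$.

\medskip\noindent\textbf{Step 1:} \emph{The limits of the ideal domains.}

If $r(z_n)$ is bounded, no isometries are needed. The domains converge to $\{t<0\}$ together with a straight slit along $\theta=0$.

If $r(z_n)\to\infty$, use Euclidean similarities of the upper half-space. The limit domain is then obtained by magnifying the $(\theta,t)$-plane by the factor $\lambda(z_n)$ about $(\theta(z_n),t(z_n))$. The modified top of the spike escapes to infinity. At magnified distance $y$ from the line $\theta=0$, the curve has inclination $\psi_n$, and $|d\psi_n/d\log y|\leq1/n$. We pass to subsequences.

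If the line $\theta=0$ escapes to infinity, the inclination is asymptotically constant on bounded sets. The limit is then a half-plane, the whole plane, or empty. Otherwise the inclination converges to a constant $\psi$, locally uniformly for $y\in(0,\infty)$. If $\psi<\pi/2$, the magnified height functions converge for $y>0$ to $c-y\tan\psi$, with $c\in[-\infty,\infty]$. If $\psi=\pi/2$, they converge to $+\infty$ for $y<y_0$ and to $-\infty$ for $y>y_0$, with $y_0\in[0,\infty]$.

In every case the limit is a domain $\Omega$, possibly together with a straight slit outside it. Here $\Omega$ is a round disk or half-plane, a convex wedge, a strip, the whole plane, or empty. By (F2), $U$ contains the half-space over each round disk in $\Omega$. It misses the half-space over each round disk disjoint from $\overline\Omega$ and from the slit.

\medskip\noindent\textbf{Step 2:} \emph{The slit can be ignored.}

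Suppose that points of $\Sigma$ converge to a point of the slit outside $\overline\Omega$. Rescale them to Euclidean height $1$ and pass to a limit. We obtain a minimizing region with nonempty boundary which is contained in a vertical plane. This is impossible. So the ideal boundary of $\Sigma$ lies in $\partial\Omega\cup\{\infty\}$. By (F2), $\Omega$ is neither empty nor the whole plane, and $U$ spans $\Omega$.

\medskip\noindent\textbf{Step 3:} \emph{$\Sigma$ is invariant under a one-parameter group of Euclidean dilations or translations.}

For a round disk or half-plane, $\Sigma$ is the totally geodesic plane over $\partial\Omega$.

A convex wedge is M\"obius equivalent to a convex lens. Contractions about the center of the lens take its closure into its interior. By (F4), the lens is spanned by only one minimizing region. So $U$ is invariant under the dilations which preserve the wedge.

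Now let $\Omega=\{|y|<1\}$, and let $h$ be the Euclidean height. By (F2),
$$\{y^2+h^2<1\}\subset U\subset\{|y|\leq1\}.$$
The height is bounded on $U$, since otherwise rescaling gives the same contradiction as in Step 2. Let $U'$ be a translate of $U$ along the strip. Then $U\subset kU'$ for all large $k$. Let $k_0$ be the least $k\geq1$ with this property.

Suppose that $k_0>1$. For $k$ slightly less than $k_0$ there are points of $U\setminus kU'$, and the displayed inclusions bound their heights from below. Translate these points along the strip into a compact set, and let $k\to k_0$. We obtain nested minimizing regions whose boundaries touch, and which span strips of different widths. By the strong maximum principle, their boundaries share a component. Its ideal boundary is at most the point $\infty$, contrary to (F2). So $U\subset U'$, and by symmetry $U=U'$.

\medskip\noindent\textbf{Step 4:} \emph{Conclusion.}

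The orbits of the group have curvature at most $1$, and they are orthogonal to a foliation by totally geodesic planes. So they are lines of curvature of $\Sigma$, with principal curvature at most $1$ in absolute value. As $\Sigma$ is minimal, $|A|^2\leq2$.

If $r(z_n)$ is bounded, then $\Sigma$ is the slice $t=0$. So in case (1) we have $r(z_n)\to\infty$. By \eqref{steep}, $\Omega$ is then a strip or half-plane parallel to the $t$-direction, and Step 3 applies. In case (2) with $r(z_n)\to\infty$, the angle $\theta(z_n)$ stays away from $0$. So $\partial\Omega$ is the limit of the circle $t=0$, and $\Sigma$ is the limit of the slice.
\end{proof}

\begin{lem}\label{profile}
For every sector $Z$ and every $\eta>0$, there is a profile $(E,g)$ with the following property. For every edge $e$, each unit disk of the surface $\{g(x)=\mu_e(t)\}\subset\BH^3$ is $\eta$-close in $C^{10}$ to a disk in a complete minimal surface with $|A|^2\leq2$.
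\end{lem}

\begin{proof}
Rotate $Z$ so that its bisector is $\theta=0$. Choose symmetric half-planes $E'\subset E\subset Z\cap\{r>1\}$ whose boundaries are at distance $4$. Let $\chi$ be a cutoff function of the distance to $E'$, equal to $1$ on $E'$ and to $0$ at distance at least $1$. We show that $g=\chi G_n$ works for large $n$.

By Lemma \ref{blowup}(2), $\lambda G_n\to0$ with all derivatives, uniformly outside $E'$. So for $c\in[T/4,3T]$ and large $n$, we have $\{g=c\}=\{G_n=c\}$. By Lemma \ref{blowup}(1), $\Sigma_n$ is almost orthogonal to the slice $t=c$, so $c$ is a regular value.

The ideal sets $\{\phi_n>c\}$ and $\{\phi_n<c\}$ are arcs. By the maximum principle, every component of $\{G_n>c\}$ reaches the first, and every component of $\{G_n<c\}$ reaches the second. So both sets are connected, and $\{G_n=c\}$ is a single properly embedded line. Hence $(E,g)$ is a profile.

It remains to show that, for any edges $e_n$ and any points $(x_n,t_n)$ on the corresponding surfaces, a subsequence converges smoothly, after moving the points to a fixed point, to a minimal surface with $|A|^2\leq2$. Away from the midpoint of $e_n$, the surface is congruent to a part of the graph of $\chi G_n$ below height $3T$. There the claim is Lemma \ref{blowup}, with part (2) covering the cutoff region.

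Near the midpoint, $c_n=\mu_{e_n}(t_n)$ lies in $[T/4,3T]$. Put $\lambda_n=\lambda(x_n)$. By Lemma \ref{blowup}(1), $\lambda_n\to\infty$. In the coordinates $x$ and $\tau=\lambda_n(t-c_n)$, centered at $x_n$, the surface $\Sigma_n$ is locally the zero set of functions $\Psi_n(x,\tau)$ which converge smoothly to a function $\Psi(x)$ with $d\Psi\neq0$. In the coordinates $x$ and $\tau=\lambda_n(t-t_n)$, the metric has the same expression, and our surface is the zero set of
$$\Psi_n\Big(x,\ \lambda_n\big(\mu_{e_n}(t_n+\tau/\lambda_n)-c_n\big)\Big).$$
The second argument vanishes at $\tau=0$ and has bounded derivatives of all positive orders. So these functions also converge smoothly to $\Psi(x)$, and the surface has the same limit as $\Sigma_n$.
\end{proof}

\end{document}
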